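\documentclass{amsproc}

\numberwithin{equation}{section}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\gz}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Convexity in the number of particles]
{Convexity of the ground state energy in the number of particles for
interacting fermions on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
It was conjectured in the early 1980's that the ground state energy of a
system of electrons is a convex function of their number. In three
dimensions this is now known to fail for some external potentials. Here we
prove it in one dimension, for every external potential and at every
temperature. The result holds for electrons with the Coulomb repulsion
$1/|x|$, and for spinless fermions with any nonnegative, nonincreasing,
convex repulsion. The proof uses the cumulative mass of the particles as
the basic variable.
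\end{abstract}

\maketitle

\section{Introduction}

Much of density functional theory, in particular its treatment of
fractional charges and of energy gaps, rests on an assumption about the
dependence of the energy on the number of electrons \cite{PPLB82}. Let
$E(N)$ be the ground state energy of
\begin{equation}
H_N=\sum_{i=1}^N\bigl(-\Delta_i+V(x_i)\bigr)
+\sum_{1\le i<j\le N}W(|x_i-x_j|),
\label{eq:1.1}
\end{equation}
where $V$ is an external potential and $W$ is a repulsion. The assumption
is that
\begin{equation}
E(N+1)+E(N-1)\ge 2E(N),
\label{eq:1.2}
\end{equation}
i.e., that each electron is harder to remove than the one removed before
it. For the Coulomb repulsion this was conjectured by Perdew, Parr, Levy
and Balduz \cite{PPLB82} and posed as a problem by Lieb \cite{Li83}. For
atoms it appears in Simon's list of open problems \cite{Si84}.

If $W=0$, (\ref{eq:1.2}) follows from the ordering of the one particle
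eigenvalues. With interactions, the known results in three dimensions are
mostly negative. Lieb \cite{Li83} gave a counterexample with a hard core,
and Ayers \cite{Ay24} gave counterexamples with inverse powers that decay
faster than the Coulomb potential. Di Marino, Lewin and Nenna \cite{DLN24}
disproved (\ref{eq:1.2}) for the Coulomb repulsion itself, using six nuclei
of fractional charge. In one dimension the same authors obtained a positive
result for {\it classical} particles with a convex repulsion \cite{DLN25},
building on \cite{CDD15}; see also \cite{Hu78} for lattice gases. To our
knowledge, (\ref{eq:1.2}) has not been proved for any system of interacting
quantum particles in the continuum with an arbitrary external potential.

In this paper we prove the conjecture in one dimension. Let
$\Omega\subset\rz$ be a nonempty open set of diameter $\ell\le\infty$. Let
$V\in L^1_{\rm loc}(\Omega)$ be real and such that $-d^2/dx^2+V$ is bounded
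below on $C_c^\infty(\Omega)$. Assume that
\begin{equation}
W:(0,\infty)\to[0,\infty)\quad\mbox{is convex and nonincreasing},
\label{eq:1.3}
\end{equation}
and write $W(\infty)$ for its limit at infinity. A wave function of $N$
spinless fermions is determined by its restriction to
$\Omega_N=\{x\in\Omega^N: x_1<\dots<x_N\}$, and it vanishes where two
coordinates meet. Accordingly, we denote by
$\lambda_1(N)\le\lambda_2(N)\le\dots$ the min--max values of the quadratic
form of (\ref{eq:1.1}) on $C_c^\infty(\Omega_N)$. For $\beta>0$ we set
\begin{equation}
E(N)=\lambda_1(N),\qquad
Z(N)=\sum_{k\ge1}e^{-\beta\lambda_k(N)}\in(0,\infty],
\label{eq:1.4}
\end{equation}
with $E(0)=0$ and $Z(0)=1$. Our main result is the following.

\medskip
\noindent
{\it For every $N\ge1$ and every $\beta>0$,
\begin{equation}
E(N+1)+E(N-1)-2E(N)\ge W(\ell)\ge0,
\label{eq:1.5}
\end{equation}
and
\begin{equation}
Z(N+1)\,Z(N-1)\le e^{-\beta W(\ell)}\,Z(N)^2.
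\label{eq:1.6}
\end{equation}
If $\int_0^1W(r)\,dr=\infty$, as for $W(r)=1/r$, both inequalities also
hold for fermions or bosons with any finite number of spin states.}

\medskip
The same method shows how the cost of one more particle depends on the
potential.

\medskip
\noindent
{\it If $\chi$ is a bounded, nonnegative, monotone function on $\rz$, then
for $N\ge0$,
\begin{equation}
E_{V+\chi}(N+1)-E_{V+\chi}(N)\ge E_V(N+1)-E_V(N).
\label{eq:1.7}
\end{equation}}

Our starting point is an idea of Benguria and Loss \cite{BeLo04}. They used
the cumulative mass $s(x)=\int_{-\infty}^x u^2\,dy$ as a new variable in
order to turn a nonlinear inequality into one for a Dirichlet form on an
interval. Read and Schulz \cite{ReSc26} recently proved the Lieb--Thirring
conjecture for the sum of the eigenvalues on the line with a matrix version
of this variable. Here we use the cumulative mass of each configuration of
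particles. In this variable the repulsion becomes a nonlocal Dirichlet form,
and the number of particles becomes a boundary condition. Different
particle numbers can then be compared by taking maxima and minima.

The comparison relies on the four functions theorem of Ahlswede and Daykin
\cite{AhDa78}. Exchanging parts of two height functions in this way is a
known device in the theory of random surfaces, where it gives the convexity
of the surface tension; see Sheffield \cite{Sh05} and Lammers and Tassy
\cite{LaTa24}.

The paper has three further sections. Section 2 treats the potential
energy. Section 3 brings in the kinetic energy, proves the results above,
and ends with some remarks, one of which shows that spin cannot be added
freely. The passage from a finite chain to the continuum is carried out in
the Appendix.

\section{Comparing potential energies}

Fix sites $x_1<\dots<x_L$ on the line, with $L\ge2$, and real numbers
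$v_1,\dots,v_L$. A configuration is a vector $\eta\in\{0,1\}^L$ of
occupation numbers. Its potential energy is
\begin{equation}
U=\sum_i v_i\,\eta_i+\sum_{i<j}W(x_j-x_i)\,\eta_i\,\eta_j.
\label{eq:2.1}
\end{equation}
We change variables from $\eta$ to the cumulative mass
\begin{equation}
h_j=h_0+\sum_{i\le j}\eta_i,\qquad j=0,\dots,L.
\label{eq:2.2}
\end{equation}
The integer $h_0$ is arbitrary, and we shall make use of this freedom. Call
$h\in\gz^{L+1}$ {\it admissible} if $h_j-h_{j-1}\in\{0,1\}$ for all $j$. The
number of particles is $h_L-h_0$. For $y\in\rz$ we write $h(y)=h_j$, where
$j$ is the number of sites in $(-\infty,y]$.

By (\ref{eq:1.3}), $\nu=W''$ is a nonnegative measure on $(0,\infty)$ and
$W'$ tends to zero at infinity. Hence,
\begin{equation}
W(r)=W(\infty)+\int_0^\infty(s-r)_+\,d\nu(s).
\label{eq:2.3}
\end{equation}
This is the one dimensional case of a standard decomposition (see
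\cite{HaSe02}). Now $(s-|x_i-x_j|)_+$ is the measure of the set of those $y$
for which $(y,y+s]$ contains both $x_i$ and $x_j$. An interval with $n$
particles contains $\pi_2(n)=n(n-1)/2$ pairs. Therefore,
\begin{equation}
\begin{split}
U(h)={}&\sum_i v_i\,(h_i-h_{i-1})+W(\infty)\,\pi_2(h_L-h_0)\\
&+\int_0^\infty\int_{\rz}\pi_2\bigl(h(y+s)-h(y)\bigr)\,dy\,d\nu(s).
\end{split}
\label{eq:2.4}
\end{equation}
Thus $U$ is a superposition, with nonnegative weights, of convex functions
of differences of $h$.

Denote by $\vee$ and $\wedge$ the maximum and the minimum, taken
componentwise for vectors. If $\varphi:\gz\to\rz\cup\{+\infty\}$ is convex,
then for all integers $p,q,p',q'$,
\begin{equation}
\varphi(p\vee p'-q\vee q')+\varphi(p\wedge p'-q\wedge q')
\le\varphi(p-q)+\varphi(p'-q').
\label{eq:2.5}
\end{equation}
To see this we may assume $p\ge p'$. If $q\ge q'$, the two sides coincide.
If $q<q'$, the arguments on the left are $p-q'$ and $p'-q$. They lie between
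$p'-q'$ and $p-q$, and they have the same sum as these two numbers. So
(\ref{eq:2.5}) follows from convexity.

First take $\varphi$ equal to $0$ on $\{0,1\}$ and to $+\infty$ elsewhere.
We find that $a\vee b$ and $a\wedge b$ are admissible whenever $a$ and $b$
are. Next apply (\ref{eq:2.5}) to each term of (\ref{eq:2.4}). This gives
\begin{equation}
U(a\vee b)+U(a\wedge b)\le U(a)+U(b).
\label{eq:2.6}
\end{equation}

The classical case of (\ref{eq:1.2}) can be read off from (\ref{eq:2.6}). Let
$a$ describe $N+1$ particles and run from $a_0=0$ to $a_L=N+1$. Let $b$
describe $N-1$ particles and run from $b_0=1$ to $b_L=N$. Then $a\vee b$
runs from $1$ to $N+1$, and $a\wedge b$ runs from $0$ to $N$. Both describe
$N$ particles, and their total energy does not exceed that of $a$ and $b$.
In the next section we apply the same operation to whole histories of
configurations.

\section{Comparing partition functions and the convexity of the energy}

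Let the particles hop between neighboring sites with amplitudes
$t_1,\dots,t_{L-1}\ge0$. In the basis $e_{i_1}\wedge\dots\wedge e_{i_N}$,
$i_1<\dots<i_N$, such a hop does not change the order of the factors, so it
produces no sign. The Hamiltonian of spinless fermions on this chain is
therefore
\begin{equation}
H=U-\sum_{j=1}^{L-1}t_j\,T_j.
\label{eq:3.1}
\end{equation}
Here $T_j$ exchanges $\eta_j$ and $\eta_{j+1}$ if they are different, and
gives zero if they are equal. Write $\Tr_N$ for the trace over
configurations with $N$ particles, and let $Z(N)=\Tr_N e^{-\beta H}$. We
shall show that
\begin{equation}
Z(N+1)\,Z(N-1)\le Z(N)^2,
\label{eq:3.2}
\end{equation}
and that, for $\chi$ as in (\ref{eq:1.7}),
\begin{equation}
Z_{V+\chi}(N+1)\,Z_V(N)\le Z_{V+\chi}(N)\,Z_V(N+1).
\label{eq:3.3}
\end{equation}
On the chain, the subscript $V+\chi$ means that $v_i$ is replaced by
$v_i+\chi(x_i)$.

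We need the four functions theorem \cite{AhDa78}, which reads as follows.
{\it Let $\mathcal L$ be a finite subset of $\gz^d$ which is closed under
$\vee$ and $\wedge$. If $f_1,\dots,f_4\ge0$ satisfy
\begin{equation}
f_1(a)\,f_2(b)\le f_3(a\vee b)\,f_4(a\wedge b)
\qquad\mbox{for all }a,b\in\mathcal L,
\label{eq:3.4}
\end{equation}
then $\bigl(\sum f_1\bigr)\bigl(\sum f_2\bigr)\le
\bigl(\sum f_3\bigr)\bigl(\sum f_4\bigr)$, where the sums run over
$\mathcal L$.}

Take an integer $M$ so large that $\tau=\beta/M$ satisfies $\tau t_j\le1$
for all $j$, and set
$$
B=e^{-\tau U}(1+\tau t_1T_1)\cdots(1+\tau t_{L-1}T_{L-1}).
$$
Since $B=1-\tau H+O(\tau^2)$, we have $B^M\to e^{-\beta H}$ as
$M\to\infty$. Hence it suffices to prove (\ref{eq:3.2}) and (\ref{eq:3.3})
with $\Tr_NB^M$ in place of $Z(N)$.

In the variable (\ref{eq:2.2}), a hop between the sites $j$ and $j+1$
changes $h_j$ by one and leaves the other components alone. Conversely, two
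admissible vectors that differ only in the component $j$ are related by
such a hop. Thus, for admissible $h$ and $h'$ with $h_0=h_0'$, the matrix
element of $1+\tau t_jT_j$ between the corresponding configurations is
\begin{equation}
k_j(h,h')=(\tau t_j)^{|h_j-h_j'|}\prod_{i\ne j}\mathbf 1(h_i=h_i'),
\label{eq:3.5}
\end{equation}
with $0^0=1$. We use (\ref{eq:3.5}) as the definition of $k_j$ for all pairs
$h,h'$. Because $\tau t_j\le1$, each factor in (\ref{eq:3.5}) has the form
$e^{-\varphi(h_i-h_i')}$ with $\varphi$ convex, the value $+\infty$ being
allowed. By (\ref{eq:2.5}),
\begin{equation}
k_j(a,a')\,k_j(b,b')\le k_j(a\vee b,a'\vee b')\,k_j(a\wedge b,a'\wedge b').
\label{eq:3.6}
\end{equation}

Let $P=M(L-1)$. By a {\it history} we mean a sequence
$\mathbf h=(h^0,\dots,h^{P-1})$ of admissible vectors with entries in
$\{0,\dots,N+1\}$, and we put $h^P=h^0$. The histories form a finite set
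$\mathcal L$, which is closed under $\vee$ and $\wedge$. Let $j(p)-1$ be the
remainder of $p$ modulo $L-1$, and define the weight
\begin{equation}
w(\mathbf h)=\prod_{m=0}^{M-1}e^{-\tau U(h^{m(L-1)})}\;
\prod_{p=0}^{P-1}k_{j(p)}(h^p,h^{p+1}).
\label{eq:3.7}
\end{equation}
From (\ref{eq:2.6}) and (\ref{eq:3.6}) we obtain
\begin{equation}
w(\mathbf a)\,w(\mathbf b)\le
w(\mathbf a\vee\mathbf b)\,w(\mathbf a\wedge\mathbf b).
\label{eq:3.8}
\end{equation}
For $0\le m\le n\le N+1$, let $I_{m,n}$ be the indicator function of the
histories with $h^p_0=m$ and $h^p_L=n$ for all $p$. Expanding the matrix
product $B^M$ gives
\begin{equation}
\sum_{\mathcal L}w\,I_{m,n}=\Tr_{n-m}B^M,
\label{eq:3.9}
\end{equation}
because a configuration and the value $h_0=m$ determine $h$ uniquely.

Now choose
$$
f_1=w\,I_{0,N+1},\qquad f_2=w\,I_{1,N},\qquad
f_3=w\,I_{1,N+1},\qquad f_4=w\,I_{0,N}.
$$
If $f_1(\mathbf a)f_2(\mathbf b)>0$, then $\mathbf a\vee\mathbf b$ has the
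boundary values $1$ and $N+1$, and $\mathbf a\wedge\mathbf b$ has the
boundary values $0$ and $N$. So (\ref{eq:3.4}) follows from (\ref{eq:3.8}).
The four functions theorem and (\ref{eq:3.9}) yield
$$
\Tr_{N+1}B^M\;\Tr_{N-1}B^M\le\bigl(\Tr_NB^M\bigr)^2,
$$
which proves (\ref{eq:3.2}).

For (\ref{eq:3.3}) we may assume, after a reflection, that $\chi$ is
nonincreasing. If $h_0=0$, summation by parts gives
$$
\sum_i\chi(x_i)\,\eta_i=\chi(x_L)\,h_L
+\sum_{j=1}^{L-1}\bigl(\chi(x_j)-\chi(x_{j+1})\bigr)h_j,
$$
which is a nondecreasing function of each $h_j$. On histories with
$h_0^p=0$, the weight (\ref{eq:3.7}) for $V+\chi$ is therefore $gw$, where
$g>0$ is nonincreasing. In particular,
$g(\mathbf a)\le g(\mathbf a\wedge\mathbf b)$. Hence (\ref{eq:3.4}) holds for
$$
f_1=gw\,I_{0,N+1},\qquad f_2=w\,I_{0,N},\qquad
f_3=w\,I_{0,N+1},\qquad f_4=gw\,I_{0,N},
$$
and (\ref{eq:3.3}) follows.

We return to the continuum. Let $K$ be a finite union of disjoint bounded
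open intervals whose closures lie in $\Omega$. In the Appendix we show that,
with $K$ in place of $\Omega$, the partition functions (\ref{eq:1.4}) are
finite and satisfy (\ref{eq:3.2}) and (\ref{eq:3.3}). Since
$-\beta^{-1}\log Z(N)\to E(N)$ as $\beta\to\infty$, we get (\ref{eq:1.2})
and (\ref{eq:1.7}) for $K$.

Choose an increasing sequence of such sets $K$ with union $\Omega$. Every
finite dimensional subspace of $C_c^\infty(\Omega_N)$ is eventually
contained in $C_c^\infty(K_N)$. So each $\lambda_k(N)$ decreases to its
value for $\Omega$, and $Z(N)$ increases to its value for $\Omega$. Thus
(\ref{eq:1.2}), (\ref{eq:1.7}) and (\ref{eq:3.2}) hold for $\Omega$.

To obtain the term $W(\ell)$, note that $\widetilde W=(W-W(\ell))_+$ again
satisfies (\ref{eq:1.3}), and that $W=\widetilde W+W(\ell)$ at all distances
which occur in $\Omega$. Replacing $\widetilde W$ by $W$ therefore adds
$W(\ell)\,\pi_2(N)$ to every $\lambda_k(N)$. Since
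$\pi_2(N+1)+\pi_2(N-1)-2\pi_2(N)=1$, the inequalities (\ref{eq:1.2}) and
(\ref{eq:3.2}) for $\widetilde W$ are exactly (\ref{eq:1.5}) and
(\ref{eq:1.6}) for $W$.

Finally, suppose that $\int_0^1W\,dr=\infty$, and consider fermions or
bosons with $q$ spin states. The min--max values are now taken over
compactly supported $H^1$ functions $\psi:\Omega^N\to(\mathbb C^q)^{\otimes
N}$ that have the appropriate symmetry and finite repulsion energy. On
almost every line parallel to the $x_i$ axis, $\psi$ is continuous and
$\int W(|x_i-x_j|)\,|\psi|^2\,dx_i$ is finite. This forces $\psi=0$ at
$x_i=x_j$. Hence the $q^N$ components of $\psi$, restricted to $\Omega_N$,
belong to $H_0^1(K_N)$ for some $K$ as above. By the density statement at
the end of the Appendix, they can be approximated in energy by functions in
$C_c^\infty(\Omega_N)$.

Conversely, any $q^N$ functions in $C_c^\infty(\Omega_N)$ extend by symmetry
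to such a $\psi$. The Hamiltonian is thus a direct sum of $q^N$ copies of
the spinless one, as in Girardeau's treatment of impenetrable bosons
\cite{Gi60}. Consequently $E(N)$ is unchanged and $Z(N)$ is multiplied by
$q^N$, which affects neither (\ref{eq:1.5}) nor (\ref{eq:1.6}). This
completes the proof.

\bigskip

\noindent
{\it Remarks:}

\bigskip

\noindent
i) By (\ref{eq:1.5}), the ionization energies $E(N-1)-E(N)$ are
nonincreasing in $N$. In particular, if $E(N)<E(N-1)$, the same holds for
every smaller positive particle number. The three dimensional example of
\cite{DLN24}, which binds two or four electrons but not three, therefore
has no analogue here. Moreover, for $0\le\theta\le1$, the lowest energy of a
mixed state with $N+\theta$ particles on average is
$(1-\theta)E(N)+\theta E(N+1)$. This is the piecewise linearity assumed in
\cite{PPLB82}.

\bigskip

\noindent
ii) The constant in (\ref{eq:1.5}) cannot be improved. Take $V=0$ and
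$\Omega=(0,\varepsilon)\cup(\ell-\varepsilon,\ell)$. Putting one particle in
each interval gives $E(2)-2E(1)\le W(\ell-2\varepsilon)$, which tends to
$W(\ell)$ as $\varepsilon\to0$.

\bigskip

\noindent
iii) Our assumptions include the one dimensional atoms and molecules of
\cite{LoBaGi15}. There $W(r)=1/r$, $V(x)=-\sum_kz_k/|x-R_k|$, and $\Omega$
is the complement of the nuclei; $-d^2/dx^2+V$ is bounded below by Hardy's
inequality. For spinless fermions they also include $r^{-s}$ with $s>0$,
$e^{-r}$, $1/(r+a)$ with $a>0$, and the regularized Coulomb potential of a
quantum wire (see \cite{LaFa20}). The potential $(r^2+a^2)^{-1/2}$ is not
convex, and our proof says nothing about it.

\bigskip

\noindent
iv) Suppose that $E(N)$ and $E(N+1)$ are simple isolated eigenvalues. Let
$\rho_N$ be the ground state density, with $\int\rho_N=N$, and let
$s_N(x)=\int_{-\infty}^x\rho_N\,dy$ be its cumulative mass. In
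(\ref{eq:1.7}) take $\chi=\varepsilon\mathbf 1_{(-\infty,x)}$ and
$\chi=\varepsilon\mathbf 1_{(x,\infty)}$, and differentiate at
$\varepsilon=0$. We find
\begin{equation}
s_N(x)\le s_{N+1}(x)\le s_N(x)+1.
\label{eq:3.10}
\end{equation}
In other words, adding a particle never lowers the charge on a half line,
however strong the repulsion is.

\bigskip

\noindent
v) When particles with opposite spins can meet at a finite cost, convexity
can fail, at least on a chain. Consider spin $1/2$ fermions on four sites,
with hopping amplitude $t$, a repulsion $u$ between particles on the same
site only, and site energies $(0,-D,-D,0)$, where $0<D<u$. For $t=0$ we have
$E(2)=E(3)=E(4)=-2D$. In the ground states both middle sites are occupied
and no site is occupied twice. For $N=3$ there are two such charge patterns.
They are three hops apart, so they do not mix to order $t^2$.

In second order perturbation theory, a bond with an empty outer site
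contributes $-t^2/D$. A bond $(i,i+1)$ with both ends occupied contributes
$-J\,\Pi_i$, where $\Pi_i$ projects onto the spin singlet. Here
$J=J_0=4t^2/u$ for the middle bond, and $J=J_1=4t^2u/(u^2-D^2)>J_0$ for the
outer bonds. The largest eigenvalue of $J_1\Pi_1+J_0\Pi_2$ is
$$
\tfrac12\Bigl(J_0+J_1+\sqrt{J_0^2-J_0J_1+J_1^2}\Bigr)\le J_1+\tfrac12J_0.
$$
For $N=4$ we use singlets on the two outer bonds as a trial state. Up to
errors $O(t^3)$, we get
\begin{align*}
E(2)&=-2D-2t^2/D-J_0,\\
E(3)&\ge-2D-t^2/D-J_1-J_0/2,\\
E(4)&\le-2D-2J_1-J_0/4.
\end{align*}
Hence $E(4)+E(2)-2E(3)\le-t^2/u+O(t^3)$, which is negative for small $t>0$.
Pair binding of this kind is familiar in Hubbard clusters \cite{WCGK92}.

\section{Appendix}

Here we derive (\ref{eq:3.2}) and (\ref{eq:3.3}) in the continuum, for a
finite union $K$ of disjoint bounded open intervals and $V\in L^1(K)$. Let
$T$ be the Dirichlet kinetic energy on the antisymmetric functions in
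$L^2(K^N)$. Restriction to $K_N$ identifies its form domain with
$H^1_0(K_N)$. Its eigenvalues $\mu_k$ satisfy $\sum_ke^{-c\mu_k}<\infty$ for
every $c>0$.

We make three successive approximations. In each of them the $k$th
eigenvalue converges, and it is bounded below by $c\mu_k-C$, with $c>0$ and
$C$ independent of $k$ and of the approximation. The partition functions
then converge by dominated convergence, so (\ref{eq:3.2}) and
(\ref{eq:3.3}) pass to the limit.

\medskip

Assume first that $V$ and $\chi$ are continuous on $\overline K$, and that
$W$ is bounded and continuous on $[0,\infty)$. In each component
$(a_\alpha,a_\alpha+\ell_\alpha)$ of $K$ place the sites
$a_\alpha+j\delta_\alpha$, $j=1,\dots,n$, where
$\delta_\alpha=\ell_\alpha/(n+1)$. Replace $-d^2/dx^2$ by the second
difference operator with Dirichlet conditions. The resulting Hamiltonian
$H^{(n)}$ has the form (\ref{eq:3.1}), with $v_i=V(x_i)+2\delta_\alpha^{-2}$.
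The hopping amplitude is $\delta_\alpha^{-2}$ inside a component and $0$
between components.

Let
$$
u_{\alpha,k}(x)=\sqrt{2/\ell_\alpha}\,
\sin\bigl(\pi k(x-a_\alpha)/\ell_\alpha\bigr)
$$
on the component $\alpha$, and $u_{\alpha,k}=0$ on the others. The vectors
$\delta_\alpha^{1/2}u_{\alpha,k}(x_i)$, $1\le k\le n$, are an orthonormal
basis of eigenvectors of the second difference operator. The eigenvalues are
\begin{equation}
\Bigl(\frac{\pi k}{\ell_\alpha}\Bigr)^2\Bigl(\frac{\sin y}{y}\Bigr)^2,
\qquad y=\frac{\pi k}{2(n+1)}.
\label{eq:a1}
\end{equation}
The last factor lies between $4/\pi^2$ and $1$, and it tends to $1$ for
fixed $k$.

Identify these eigenvectors with the functions $u_{\alpha,k}$. The $N$
particle space of the chain becomes a subspace of the continuum space,
spanned by Slater determinants of the $u_{\alpha,k}$. Write
$H^{(n)}=T^{(n)}+U^{(n)}$ for the splitting into kinetic and potential
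energy. Let $U$ now denote the potential energy in the continuum, and fix
$\kappa>2\|U\|_\infty$. Put
$$
A=(T+\kappa)^{-1/2},\qquad A_n=(T^{(n)}+\kappa)^{-1/2},
$$
and extend $A_n$ and $U^{(n)}$ by zero outside the subspace.

The operators $A$ and $A_n$ are diagonal in the basis of Slater
determinants, and $A$ is compact. By (\ref{eq:a1}), the entries of $A_n$
converge to those of $A$ and are at most $\pi/2$ times as large. Hence
$A_n\to A$ in norm. Next, $\|U^{(n)}\|\le\|U\|_\infty$, and the matrix
elements of $U^{(n)}$ between two fixed Slater determinants are Riemann sums
for those of $U$. So $U^{(n)}\to U$ weakly. Since $A$ is compact,
$A_nU^{(n)}A_n\to AUA$ in norm, and these operators have norm at most $1/2$.
It follows that
$$
(H^{(n)}+\kappa)^{-1}\oplus0=A_n\bigl(1+A_nU^{(n)}A_n\bigr)^{-1}A_n
\;\longrightarrow\;A(1+AUA)^{-1}A=(H_N+\kappa)^{-1}
$$
in norm. Thus every eigenvalue converges. By (\ref{eq:a1}) and the min--max
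principle, the $k$th eigenvalue of $H^{(n)}$ is at least
$4\mu_k/\pi^2-\|U\|_\infty$, as required.

\medskip

Now let $V\in L^1(K)$, and let $\chi$ be as in (\ref{eq:1.7}), with $W$
still bounded and continuous. Approximate $V$ and $\chi$ in $L^1(K)$ by
mollification. This keeps $\chi$ monotone and nonnegative. For
$u\in H^1_0(K)$ we have $\|u\|_\infty^2\le2\|u\|_2\|u'\|_2$. Using this in
each variable we get, for $f\in L^1(K)$ and $\varepsilon>0$,
\begin{equation}
\int\sum_{i=1}^N|f(x_i)|\,|\psi|^2\,dx\le
\|f\|_1\Bigl(\varepsilon\|\nabla\psi\|_2^2
+\frac N\varepsilon\|\psi\|_2^2\Bigr).
\label{eq:a2}
\end{equation}
Hence the approximating forms $Q^{(m)}$ and the limiting form $Q$ are all
bounded below by $\frac12T-C$. Also
$|Q^{(m)}-Q|\le\varepsilon_m(Q+C+1)$ with $\varepsilon_m\to0$. The min--max
principle gives the convergence of the eigenvalues and the required lower
bound.

\medskip

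It remains to remove the restriction on $W$. Let $W_m$ be equal to $W$ on
$[1/m,\infty)$, and to the right tangent line of $W$ at $1/m$ on $[0,1/m]$.
Each $W_m$ is bounded, continuous and satisfies (\ref{eq:1.3}), and $W_m$
increases to $W$. The corresponding forms $Q^{(m)}\ge\frac12T-C$ increase to
the form $Q$ on
$$
\mathcal D=\Bigl\{\psi\in H_0^1(K_N):\
\int\sum_{i<j}W(x_j-x_i)\,|\psi|^2\,dx<\infty\Bigr\}.
$$
The $k$th eigenvalue of $Q^{(m)}$ increases to a number $\lambda$, which is
at most the $k$th min--max value of $Q$ on $\mathcal D$.

For the reverse inequality, take the first $k$ orthonormal eigenfunctions of
$Q^{(m)}$. Along a subsequence they converge weakly in $H^1$ and strongly in
$L^2$ to an orthonormal family. For fixed $m_0$, lower semicontinuity and
$Q^{(m_0)}\le Q^{(m)}$, $m\ge m_0$, give
$Q^{(m_0)}(\psi)\le\lambda\|\psi\|_2^2$ on the span of this family. Letting
$m_0\to\infty$, we obtain the same bound for $Q$. So $\lambda$ is the $k$th
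min--max value of $Q$ on $\mathcal D$.

These values agree with the ones in (\ref{eq:1.4}), because
$C_c^\infty(K_N)$ is dense in $\mathcal D$ in the form norm. By
(\ref{eq:a2}) the term containing $V$ plays no role in this statement, and
it suffices to approximate $\psi\ge0$. Choose real
$\phi_n\in C_c^\infty(K_N)$ that converge to $\psi$ in $H^1$ and almost
everywhere. The functions $(\phi_n)_+\wedge\psi$ have compact support in
$K_N$, converge to $\psi$ in $H^1$, and are dominated by $\psi$. Hence they
converge in the form norm. The repulsion is bounded on compact subsets of
$K_N$, so each of these functions can in turn be approximated by
mollification.

\begin{thebibliography}{PPLB82}

\bibitem[AhDa78]{AhDa78}
R. Ahlswede and D. E. Daykin, {\it An inequality for the weights of two
families of sets, their unions and intersections}, Z. Wahrsch. Verw. Gebiete
{\bf 43} (1978), 183--185.

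\bibitem[Ay24]{Ay24}
P. W. Ayers, {\it Energy is not a convex function of particle number for
$r^{-k}$ interparticle potentials with $k>\log_3 4$}, J. Chem. Phys.
{\bf 160} (2024).

\bibitem[BeLo04]{BeLo04}
R. D. Benguria and M. Loss, {\it Connection between the Lieb--Thirring
conjecture for Schr\"odinger operators and an isoperimetric problem for
ovals on the plane}, Contemp. Math. {\bf 362} (2004), 53--61.

\bibitem[CDD15]{CDD15}
M. Colombo, L. De Pascale and S. Di Marino, {\it Multimarginal optimal
transport maps for one-dimensional repulsive costs}, Canad. J. Math.
{\bf 67} (2015), 350--368.

\bibitem[DLN24]{DLN24}
S. Di Marino, M. Lewin and L. Nenna, {\it Ground state energy is not always
convex in the number of electrons}, J. Phys. Chem. A {\bf 128} (2024).

\bibitem[DLN25]{DLN25}
S. Di Marino, M. Lewin and L. Nenna, {\it Grand-canonical optimal
transport}, Arch. Ration. Mech. Anal. {\bf 249} (2025).

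\bibitem[Gi60]{Gi60}
M. Girardeau, {\it Relationship between systems of impenetrable bosons and
fermions in one dimension}, J. Math. Phys. {\bf 1} (1960), 516--523.

\bibitem[HaSe02]{HaSe02}
C. Hainzl and R. Seiringer, {\it General decomposition of radial functions
on $\rz^n$ and applications to $N$-body quantum systems}, Lett. Math. Phys.
{\bf 61} (2002), 75--84.

\bibitem[Hu78]{Hu78}
J. Hubbard, {\it Generalized Wigner lattices in one dimension and some
applications to tetracyanoquinodimethane (TCNQ) salts}, Phys. Rev. B
{\bf 17} (1978), 494--505.

\bibitem[LaFa20]{LaFa20}
A. Laestadius and F. M. Faulstich, {\it One-dimensional Lieb--Oxford
bounds}, J. Chem. Phys. {\bf 152} (2020), 234112.

\bibitem[LaTa24]{LaTa24}
P. Lammers and M. Tassy, {\it Macroscopic behavior of Lipschitz random
surfaces}, Probab. Math. Phys. {\bf 5} (2024).

\bibitem[Li83]{Li83}
E. H. Lieb, {\it Density functionals for Coulomb systems}, Int. J. Quantum
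Chem. {\bf 24} (1983), 243--277.

\bibitem[LBG15]{LoBaGi15}
P.-F. Loos, C. J. Ball and P. M. W. Gill, {\it Chemistry in one dimension},
Phys. Chem. Chem. Phys. {\bf 17} (2015), 3196--3206.

\bibitem[PPLB82]{PPLB82}
J. P. Perdew, R. G. Parr, M. Levy and J. L. Balduz, {\it Density-functional
theory for fractional particle number: derivative discontinuities of the
energy}, Phys. Rev. Lett. {\bf 49} (1982), 1691--1694.

\bibitem[ReSc26]{ReSc26}
L. Read and M. R. Schulz, {\it The sharp one-dimensional Lieb--Thirring
inequality for the sum of eigenvalues}, arXiv:2609.10478.

\bibitem[Sh05]{Sh05}
S. Sheffield, {\it Random surfaces}, Ast\'erisque {\bf 304} (2005).

\bibitem[Si84]{Si84}
B. Simon, {\it Fifteen problems in mathematical physics}, in Perspectives in
Mathematics, Birkh\"auser, Basel, 1984, 423--454.

\bibitem[WCGK92]{WCGK92}
S. R. White, S. Chakravarty, M. P. Gelfand and S. A. Kivelson, {\it Pair
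binding in small Hubbard-model molecules}, Phys. Rev. B {\bf 45} (1992),
5062--5065.

\end{thebibliography}

\end{document}
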